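\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{One Peak or Many? Comparison networks and the welfare effects of mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a four-class model of social comparisons, Allmis, Elliott, Ghiglino and Langtry show that welfare rises with mobility when mobility is near zero, and falls when it is near one. We determine what happens in between. Under their assumptions there need be no inverse-U: essentially any pattern of rises and falls can occur, for all of their welfare functions at once. We then give a curvature condition on preferences under which every quasi-concave welfare function has a single peak, on every network and for any distribution of abilities and backgrounds. The condition is exact, in that it defines the largest set of preferences that contains the linear-quadratic ones and has this property. We also find the exact range of mobility on which planners can disagree, and we characterize the networks on which the original result holds however abilities are assigned.
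\end{abstract}

Whether a society should seek more social mobility depends on the shape of the curve linking mobility to welfare. If the curve has one peak, a society that has started to lose from further mobility has passed its optimum. If it has several, those losses say little about where the optimum lies.

\citet{aegl}, henceforth AEGL, derive such a curve from a model in which people dislike consuming less than their friends. Their main result (their Proposition 2) signs its slope at the two ends, for every increasing and weakly inequality-averse welfare function. As they acknowledge, this is less than an inverse-U. It leaves the interior unrestricted, and it does not say how far the two end regions extend. It is also proved for a single pattern of links between four classes.

Our main result covers the whole range of mobility and every network. Call preferences \emph{regular} if the intrinsic benefit of consumption is concave and, for some exponent $\gamma\in(0,1]$, the $\gamma$-th power of the marginal cost of over-consuming is concave while the $\gamma$-th power of the marginal cost of falling behind is convex. With regular preferences, each agent's equilibrium utility is concave in mobility. Every quasi-concave welfare function then has a single peak, and we identify the interval outside which all planners agree (Proposition~\ref{p:main}). Regularity cannot be weakened. One agent with any irregular preferences, together with at most five linear-quadratic agents, can give utilitarian welfare two peaks (Proposition~\ref{p:max}).

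One might hope that AEGL's own network needs no such condition. It does need one. Their assumptions allow the slope of welfare to have any signs we choose on compact sets of interior mobility levels, subject only to a symmetry restriction in one knife-edge case (Proposition~\ref{p:any}). Their conclusion about the two ends is more robust. Without further assumptions on preferences, it extends to all networks satisfying a simple exposure condition (Proposition~\ref{p:net}). Finally, in the linear-quadratic case we locate the peak. The worst-off class does best when mobility exactly equals integration (Proposition~\ref{p:lq}).

\paragraph{A Roadmap.} Section~\ref{s:lit} reviews earlier work. Sections~\ref{s:model} and~\ref{s:beh} describe the model and its equilibrium. Section~\ref{s:wel} contains the results, and Section~\ref{s:disc} says what remains open. Proofs are in the Appendix.

\section{Related Literature}\label{s:lit}

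\paragraph{Social comparisons.} The model is AEGL's. So are the uniqueness argument that we adapt in Lemma~\ref{l:comp} and the comparison of marginal values behind Proposition~\ref{p:net}(i). Their model builds on work on status in networks, including \citet{gg} and \citet{ikms}; see also \citet{bg}. We know of no earlier result on the shape of welfare over the whole range of mobility in this setting.

\paragraph{Curvature and welfare rankings.} \citet{jensen} gives general conditions for optimal choices to be concave or convex in parameters. The idea that a monotone fixed point inherits the curvature of the map defining it is familiar, for example from \citet{en}, and \citet{aot} study how the curvature of network interactions shapes aggregate outcomes. We use this idea. Our contribution is the exact condition on preferences that delivers the required curvature for all link weights, and its necessity for single-peaked welfare. The form of Proposition~\ref{p:max} follows the maximal domain theorem of \citet{gs} for gross substitutes. Our thresholds use the generalized Lorenz criterion of \citet{sh}.

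\section{Model}\label{s:model}

\paragraph{Agents and endowments.} Each of $n$ agents has an ability $a_i\in[0,1]$ and a background $b_i\in[0,1]$, with $a_i\ne b_i$ for at least one agent. At mobility $s\in[0,1]$, agent $i$ has earning potential $y_i=(1-s)b_i+sa_i$.

\paragraph{Network.} The weight that $i$ puts on $j$ is $G_{ij}\ge0$, with $G_{ii}=0$. We call $j$ a friend of $i$ if $G_{ij}>0$. The network is otherwise arbitrary.

\paragraph{Preferences.} Agents simultaneously choose consumption levels $x_i\ge0$. Writing $z^+=\max\{z,0\}$, payoffs are
\begin{equation}\label{e:pay}
\pi_i(x;y_i)=u_i(x_i,y_i)-\sum_jG_{ij}F_i\big((x_j-x_i)^+\big).
\end{equation}
Every pair $(u,F)$ in this paper satisfies AEGL's conditions.

\begin{ass}\label{a:1}
$F$ is smooth, strictly increasing and strictly convex on $[0,\infty)$, with $F(0)=F'(0)=0$. The function $u$ is $C^2$, with $u_{xx}<0$, $u_y>0$, and $u_{xy}>0$ for $x>0$. Ideal consumption $x^a(y):=\argmax_xu(x,y)$ is interior, and $V(y):=\max_xu(x,y)$ is strictly concave.
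\end{ass}

A \emph{society} consists of endowments, a network and preferences. We write $c:=-u_x$ for the marginal cost of over-consuming and $f:=F'$ for the marginal cost of falling behind.

\paragraph{Welfare.} Following AEGL, a welfare function $W:\mathbb R^n\to\mathbb R$ is \emph{admissible} if it is $C^1$, its partial derivatives lie between two positive constants, and it satisfies the Pigou--Dalton Principle. The last requirement means that an order-preserving transfer of utility from a better-off to a worse-off agent never lowers $W$. We write $W(s)$ for equilibrium welfare. It is \emph{single-peaked} if it is strictly increasing on $[0,s^*]$ and strictly decreasing on $[s^*,1]$ for some $s^*$. It is an \emph{inverse-U} if, in addition, $0<s^*<1$.

\paragraph{The benchmark.} A \emph{two-level society} has common preferences and $a_i,b_i\in\{0,1\}$. Agents have high or low ability and a rich or poor background, which gives four classes with
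\[y_{HR}=1,\qquad y_{HP}=s,\qquad y_{LR}=1-s,\qquad y_{LP}=0.\]
We require $|HP|=|LR|$. In the \emph{benchmark}, all four classes have equal size. Each agent puts total weight $\lambda:=\rho\theta$ on the other class of her ability, $\nu:=(1-\rho)\theta$ on the other class of her background, and none on the class that shares neither. Here $\theta>0$, and $\rho\in(0,1)$ is \emph{integration}. This is AEGL's model after an affine change in the units of $y$ and an increasing relabeling of $s$. Neither change affects single-peakedness.

\section{Behavior}\label{s:beh}

\begin{rem}\label{r:eq}
Every society has a unique Nash equilibrium $x^*$. It is non-decreasing and Lipschitz in $y=(y_1,\dots,y_n)$.
\end{rem}

Let $U_i$ be equilibrium utility, let $\mu_i:=\partial_yu_i(x_i^*,y_i)$, and let dots denote derivatives in $s$. Payoffs are $C^1$ and own consumption is optimal. So for almost every $s$,
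\begin{equation}\label{e:env}
\dot U_i=\mu_i\,(a_i-b_i)-\sum_jG_{ij}\,f_i\big((x_j^*-x_i^*)^+\big)\,\dot x_j^*.
\end{equation}
The effect of mobility on $i$ thus depends on how quickly her friends' consumption responds. Assumption~\ref{a:1} says almost nothing about how this speed varies with $s$.

\section{Welfare}\label{s:wel}

\subsection{A single peak}

Let $D:=\{(x,y):y\in[0,1],\ x\ge x^a(y)\}$, the region where $c\ge0$. We call $(u,F)$ \textbf{regular} if $D$ is convex, $u$ is concave on $D$, and for some $\gamma\in(0,1]$,
\begin{equation}\label{e:reg}
c^\gamma\text{ is concave on }D\qquad\text{and}\qquad f^\gamma\text{ is convex on }[0,\infty).
\end{equation}
If $F''(0)>0$, only $\gamma=1$ is possible, and \eqref{e:reg} says that $u_x$ and $F'$ are convex.

Preferences are \emph{linear-quadratic} if $F$ and $h$ are quadratic and
\[u(x,y)=h(y)-\tfrac\beta2(x-\alpha_0-\alpha_1y)^2,\qquad\alpha_0,\alpha_1,\beta>0.\]
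These are regular. So is $u=A(x)-\frac12(M+x-y)^2$ whenever $A'(0)>M>1$, $A''<0$, and $A'$ and $F'$ are convex. An example is a logarithmic benefit $A(x)=2M\log(1+x)$ from the visible good, with quadratic utility from the remaining income $y-x$.

Let $L_k(s)$ be the sum of the $k$ lowest equilibrium utilities, and define
\[\underline s:=\min_k\,\max\big(\argmax_sL_k\big),\qquad\bar s:=\max_k\,\min\big(\argmax_sL_k\big).\]

\begin{prop}\label{p:main}
Take any society in which all agents have regular preferences. Each $U_i$ is concave in $s$, and $\sum_iU_i$ is strictly concave. Moreover:

\noindent(i) welfare is single-peaked for every quasi-concave admissible $W$;

\noindent(ii) for every admissible $W$, welfare is strictly increasing on $[0,\underline s]$ and strictly decreasing on $[\bar s,1]$;

\noindent(iii) each point of $(\underline s,\bar s)$ is the peak for some concave admissible $W$. If $\underline s<\bar s$, admissible functions that are not quasi-concave can have arbitrarily many local maxima.
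\end{prop}

Part (iii) shows that the thresholds in (ii) are exact and that quasi-concavity cannot be dropped from (i). For the intuition, compare an intermediate level of mobility with the average of two more extreme ones. By \eqref{e:reg}, nobody wants to consume more than her average across the extremes, provided that her friends do not. Everyone therefore faces weakly less pressure than in the averaged outcome. And by concavity, everyone weakly prefers the averaged outcome to the average of her two utilities.

\begin{prop}\label{p:max}
Suppose $(u,F)$ is not regular. There is a society of at most six agents, one with preferences $(u,F)$ and the rest linear-quadratic, in which utilitarian welfare satisfies $W(\frac12)<W(0)=W(1)$.

Hence, among sets of preferences that contain the linear-quadratic ones, the regular preferences form the largest for which utilitarian welfare is single-peaked in every society.
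\end{prop}

This construction mixes different preferences. In a leading case the same condition is exact when all agents have identical preferences.

\begin{rem}\label{r:common}
Suppose $F(z)=z^2/2$ and $x^a$ is affine. Utilitarian welfare is single-peaked in every society with common preferences $(u,F)$ if and only if $u$ and $c$ are concave on $T:=\{(x,y)\in D:x\le x^a(1)\}$.
\end{rem}

\subsection{Many peaks}

We now return to the benchmark and impose only Assumption~\ref{a:1}. For a set $S$, write $1-S:=\{1-s:s\in S\}$.

\begin{prop}\label{p:any}
Fix any $F$, $\theta$ and $\rho$, and any disjoint compact sets $S_+,S_-\subset(0,1)$. If $\rho=\frac12$, suppose also that $S_+\cap(1-S_+)=S_-\cap(1-S_-)=\emptyset$. There is a smooth $u$ satisfying Assumption~\ref{a:1} such that, in the benchmark and for every admissible $W$,
\[\dot W>0\text{ on }S_+\qquad\text{and}\qquad\dot W<0\text{ on }S_-.\]
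\end{prop}

The restriction at $\rho=\frac12$ is unavoidable, since utilitarian welfare then satisfies $W(s)=W(1-s)$. Thus all planners can agree that welfare has a hundred peaks. For $\rho\ne\frac12$, they can also agree that it falls throughout $[0.01,0.99]$. The construction makes the $LP$ class the worst off, and then chooses, at each $s$, which of the two classes it looks up to responds faster.

Multiple peaks also arise with simple functional forms.

\begin{rem}\label{r:ex}
In the benchmark, let earning potential range over $[1,55]$ in place of $[0,1]$. Take $u=x-x^2/(2y)+\log y$, $F(z)=z^2/2$ and $\theta=\rho=\frac12$. Then Assumption~\ref{a:1} holds, and utilitarian welfare has a strict local minimum at $s=\frac12$.
\end{rem}

\subsection{The role of the network}

In a two-level society, let $r_i:=\sum_{j:\,b_j=1}G_{ij}$ be $i$'s exposure to the rich. The network satisfies the \emph{exposure condition for background} if
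\begin{equation}\label{e:exp}
r_i\ge r_j\quad\text{whenever $i$ and $j$ are poor and }G_{ij}>0.
\end{equation}
The exposure condition for ability is the same with $a$ in place of $b$.

\begin{prop}\label{p:net}
Consider a two-level society, without assuming regularity.

\noindent(i) If \eqref{e:exp} holds, welfare is strictly increasing near $s=0$ for every admissible $W$.

\noindent(ii) If \eqref{e:exp} fails on a link whose target $j$ has high ability, then for every $F$ there is a $u$ for which utilitarian welfare is strictly decreasing near $s=0$.

\noindent The same statements hold near $s=1$, with ability and background exchanged and the directions reversed.
\end{prop}

So \eqref{e:exp} is necessary and sufficient for a little mobility to be beneficial for all preferences and all assignments of ability. The benchmark satisfies both exposure conditions with equality, so part (i) contains AEGL's Proposition 2. It needs no common degree, and it allows links between all classes. Together with Proposition~\ref{p:main}, it gives the inverse-U.

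\begin{rem}\label{r:U}
In a two-level society with regular preferences and both exposure conditions, and in particular in the benchmark with regular preferences, welfare is an inverse-U for every quasi-concave admissible $W$.
\end{rem}

\subsection{Locating the peak}

\begin{prop}\label{p:lq}
Consider the benchmark with linear-quadratic preferences.

\noindent(i) For every admissible $W$, welfare is strictly increasing on $[0,\min\{\rho,\frac12\}]$ and strictly decreasing on $[\max\{\rho,\frac12\},1]$.

\noindent(ii) The $LP$ class is the worst off at every $s$, and its utility peaks at exactly $s=\rho$.

\noindent(iii) The utilitarian peak is strictly increasing in $\rho$.
\end{prop}

AEGL's Propositions 3 and 4 establish a complementarity between mobility and integration when one of the two is near an extreme. In the linear-quadratic case, part (iii) gives it at every level of integration.

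\section{Concluding Discussion}\label{s:disc}

The signs at the two ends of the welfare curve depend on who is exposed to whom. A single peak between them depends on the curvature of preferences. Neither kind of condition can replace the other.

Our converses have limits. Regularity is exact as a guarantee across societies, but a particular society can have one peak without it. Outside the case of Remark~\ref{r:common}, we have not found the exact condition for societies with identical preferences. And we have shown that the peak rises with integration only for linear-quadratic preferences.

\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\section{Proofs}

\paragraph{Preliminaries.} Agent $i$'s marginal payoff is
\[\Psi_i(x;y):=-c_i(x_i,y_i)+\sum_jG_{ij}f_i\big((x_j-x_i)^+\big).\]
It is strictly decreasing in $x_i$. Her best response is its unique root, which lies between $x_i^a(y_i)$ and the larger of $x_i^a(y_i)$ and her friends' highest consumption. In particular $(x_i^*,y_i)\in D_i$.

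Let $w_i:=\partial W/\partial U_i$. The Pigou--Dalton Principle gives $w_i\ge w_j$ when $U_i<U_j$. By continuity, $w_i=w_j$ when $U_i=U_j$.

The \emph{mirror image} of a society exchanges $a_i$ and $b_i$ for all $i$, which replaces $s$ by $1-s$. In the benchmark it exchanges $HP$ with $LR$, and $\lambda$ with $\nu$.

\begin{lem}\label{l:comp}
Let $x$ be an equilibrium at $y$, and let $z\in\mathbb R_+^n$. If $\Psi_i(z;y)\le0$ for all $i$, then $x\le z$. If $\Psi_i(z;y)\ge0$ for all $i$, then $x\ge z$.
\end{lem}
\begin{proof}
For the first claim, suppose $\max_i(x_i-z_i)$ is positive and is attained at $i$. Then $x_j-x_i\le z_j-z_i$ for all $j$, and $c_i(x_i,y_i)>c_i(z_i,y_i)$. So $0=\Psi_i(x;y)<\Psi_i(z;y)\le0$, a contradiction. The second claim is symmetric.
\end{proof}

\begin{lem}\label{l:bench}
In the benchmark, equilibrium consumption is constant within classes and is given by $x_{HR}=x^a(1)$ and
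\begin{gather*}
c(x_{HP},s)=\lambda f(x_{HR}-x_{HP}),\qquad c(x_{LR},1-s)=\nu f(x_{HR}-x_{LR}),\\
c(x_{LP},0)=\nu f(x_{HP}-x_{LP})+\lambda f(x_{LR}-x_{LP}).
\end{gather*}
\end{lem}
\begin{proof}
This is in AEGL; we include the short argument. Define $x_{HP},x_{LR}\le x_{HR}$ by their equations, and let $x_{LP}$ be the best response to them. Say $x_{HP}\le x_{LR}$, the other case being the mirror image. At $x_{HP}$, the marginal payoff of an $LP$ agent is
\[-c(x_{HP},0)+\lambda f(x_{LR}-x_{HP})\le-c(x_{HP},s)+\lambda f(x_{HR}-x_{HP})=0.\]
So $x_{LP}\le x_{HP}$, and all first order conditions hold. Uniqueness follows from Lemma~\ref{l:comp}.
\end{proof}

For weights $g\in\mathbb R_+^2$ and friends' consumption $t\in(0,\infty)^2$, let $J_g(y,t)$ and $B_g(y,t)$ be the maximum and the maximizer over $x$ of $u(x,y)-\sum_jg_jF((t_j-x)^+)$. Both are continuous.

\begin{lem}\label{l:reg}
If $B_g$ is convex and $J_g$ is concave for every $g$, then $(u,F)$ is regular.
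\end{lem}
\begin{proof}
\textbf{Step 1: $D$ is convex and $u$ is concave on it.} $D$ is the epigraph of the convex function $B_0=x^a$. Now take one friend with weight $g$, and let $(t,y)\in D$. The best response $B\le t$ satisfies $gf(t-B)=c(B,y)\le c(t,y)$, so $B\to t$ as $g\to\infty$. Since $u(t,y)\le J_g(y,t)\le u(B,y)$, we get $J_g\to u$ on $D$. A pointwise limit of concave functions is concave.

\textbf{Step 2: $f$ is convex.} We have $x\ge B_g(y,t)$ exactly when $\sum_jg_jf((t_j-x)^+)\le c(x,y)$. Substituting $t_j=x+z_j$ in the epigraph of $B_g$ shows that
\[E_g:=\{(\xi,z_1,z_2)\in D\times\mathbb R_+^2:\ g_1f(z_1)+g_2f(z_2)\le c(\xi)\}\]
is convex. Fix $\xi$ with $c(\xi)>0$, and fix $z\ne z'$. Put $g_1=g_2=c(\xi)/(f(z)+f(z'))$. Both $(\xi,z,z')$ and $(\xi,z',z)$ lie in $E_g$. Their midpoint gives $2f(\frac{z+z'}2)\le f(z)+f(z')$.

\textbf{Step 3: the exponent.} By Step 2, $f$ is unbounded and $f'>0$ on $(0,\infty)$. Define
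\[R(z):=\frac{f(z)f''(z)}{f'(z)^2}\ge0,\qquad\gamma:=1-\inf_{z>0}R(z).\]
If $R\ge1$ everywhere, then $\log f$ is convex on $(0,\infty)$ and so is bounded below near $0$. This contradicts $f(0)=0$. Hence $\gamma\in(0,1]$. Since $R\ge1-\gamma$, the function $f^\gamma$ is convex.

\textbf{Step 4: $c^\gamma$ is concave.} With one friend of weight $g>0$, convexity of $E_g$ says that $f^{-1}(c/g)$ is concave on $D$. Restrict $c$ to a line, parametrized by $\tau$, with $\tau=0$ an interior point of $D$. Write $c_0>0$ and $c_1$ for its value and slope there. Given $z>0$, choose $g=c_0/f(z)$. A concave function lies below its tangent, so for small $\tau$,
\[c(\tau)\le g\,f\Big(z+\frac{c_1\tau}{gf'(z)}\Big)=c_0+c_1\tau+\frac{R(z)c_1^2}{2c_0}\tau^2+o(\tau^2).\]
It follows that
\[\limsup_{\tau\to0}\frac{c(\tau)^\gamma+c(-\tau)^\gamma-2c_0^\gamma}{\tau^2}\le\gamma c_0^{\gamma-2}c_1^2\big(R(z)-1+\gamma\big).\]
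Taking the infimum over $z$, the left side is at most zero. A continuous function with this property at every point of an interval is concave. (Otherwise, after subtracting a small multiple of $\tau^2$ and a chord, it would have an interior minimum at which the upper limit is negative.) So $c^\gamma$ is concave on the interior of $D$, and by continuity on $D$.
\end{proof}

The last lemma supplies the preferences used in Propositions~\ref{p:any} and~\ref{p:net}.

\begin{lem}\label{l:temp}
Let $m(y)$, $h(y)$ and $C(v,y)$ be smooth. Suppose $m,m'>0$, $C(0,y)=0$, $C_v>0$ and $C_y\le0$, with $C_y=0$ for $v\le0$. Suppose $h$ is strictly concave and $h'+m'C(-m,y)>0$. Then
\[u(x,y):=h(y)-\int_0^{x-m(y)}C(v,y)\,dv\]
satisfies Assumption~\ref{a:1}, with $x^a=m$ and $V=h$. At $v=x-m(y)$,
\begin{equation}\label{e:temp}
c=C,\qquad u_{xx}=-C_v,\qquad u_{xy}=m'C_v-C_y,\qquad u_y=h'+m'C-\int_0^vC_y.
\end{equation}
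\end{lem}
\begin{proof}
Differentiation gives \eqref{e:temp}. The derivative $u_y$ is positive at $x=0$ by hypothesis, and it increases in $x$. The other properties are immediate.
\end{proof}

\subsection{Proof of Remark~\ref{r:eq}}
Let $\hat x:=\max_ix_i^a(1)$. Best responses are continuous and map $[0,\hat x]^n$ into itself, so Brouwer's theorem gives an equilibrium. Lemma~\ref{l:comp} gives uniqueness. It also gives monotonicity, because $\Psi_i$ is non-decreasing in $y_i$.

Let $M$ bound every agent's ratio $u_{xy}/|u_{xx}|$ on $[0,\hat x+1]\times[0,1]$. Suppose $\|y'-y\|_\infty=\tau\le1/M$, and put $z:=x^*(y)+M\tau\mathbf 1$. This profile has the same consumption gaps as $x^*(y)$, and $c_i(z_i,y_i')\ge c_i(x_i^*(y),y_i)$. By Lemma~\ref{l:comp}, $x^*(y')\le z$. Exchanging $y$ and $y'$ gives the Lipschitz bound. \qed

\medskip
In particular $W(s)$ is Lipschitz. To prove that it is strictly monotone on an interval, it is enough to sign $\dot W$ almost everywhere.

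\subsection{Proof of Proposition~\ref{p:main}}
Fix $s^0\ne s^1$ and $t\in(0,1)$. Superscripts $0$ and $1$ denote equilibrium values at $s^0$ and $s^1$. In Steps 1--3, a bar over $x$, $y$ or $U$ denotes their average with weights $1-t$ and $t$. Let $x^t$ and $U^t$ be the equilibrium values at $(1-t)s^0+ts^1$, where earning potentials are $\bar y$.

\paragraph{Step 1: consumption is convex.} Let $\gamma$ be agent $i$'s exponent, and put
\[N_i(x):=\Big(\sum_jG_{ij}f_i\big((x_j-x_i)^+\big)\Big)^\gamma.\]
This is a weighted $\ell^{1/\gamma}$ norm of the non-negative convex functions $f_i((x_j-x_i)^+)^\gamma$, so it is convex. Concavity of $c_i^\gamma$ and the first order conditions give
\[c_i(\bar x_i,\bar y_i)^\gamma\ge(1-t)N_i(x^0)+tN_i(x^1)\ge N_i(\bar x).\]
Thus $\Psi_i(\bar x;\bar y)\le0$ for all $i$, and $x^t\le\bar x$ by Lemma~\ref{l:comp}.

\paragraph{Step 2: utilities are concave.} We have
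\begin{equation}\label{e:chain}
U_i^t\ \ge\ \pi_i(\bar x_i,x^t_{-i};\bar y_i)\ \ge\ \pi_i(\bar x;\bar y_i)\ \ge\ \bar U_i.
\end{equation}
The first inequality is optimality, and the second is Step 1. The third holds because $u_i$ is concave on $D_i$ and comparison costs are convex.

\paragraph{Step 3: strictness.} Suppose \eqref{e:chain} holds with equality for all $i$. Each $F_i$ is strictly convex and strictly increasing, so $(x_j^0-x_i^0)^+=(x_j^1-x_i^1)^+$ on every link. The first order conditions then give $c_i(x_i^0,y_i^0)=c_i(x_i^1,y_i^1)$. As $c_x>0>c_y$, we have $x_i^0\ne x_i^1$ exactly when $a_i\ne b_i$.

Among agents with $a_i\ne b_i$, choose $i$ with the largest $x_i^0$. A friend $j$ with $x_j^0>x_i^0$ would keep the same gap at $s^1$. She would therefore have $x_j^0\ne x_j^1$, contradicting the choice of $i$. So no friend consumes more than $i$ at $s^0$ or at $s^1$, and $\bar U_i=(1-t)V_i(y_i^0)+tV_i(y_i^1)$.

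Her friends also satisfy $x_j^t\le\bar x_j\le\bar x_i$. Equality in the first step of \eqref{e:chain} makes $\bar x_i$ her best response to $x^t_{-i}$. No comparison is active there, so $U_i^t=V_i(\bar y_i)>\bar U_i$, a contradiction. Hence $U^t\ge\bar U$ with at least one strict inequality, and $L_n=\sum_iU_i$ is strictly concave.

If $W$ is admissible and quasi-concave, then $W(U^t)>W(\bar U)\ge\min\{W(U^0),W(U^1)\}$. So welfare is continuous and strictly quasi-concave in $s$. This proves (i).

\paragraph{Step 4: the thresholds.} Each $L_k$ is a minimum of concave functions, so it is concave. The unique maximizer $s_n$ of $L_n$ lies in $[\underline s,\bar s]$. Take a point where all $U_i$ are differentiable, and label agents in increasing order of utility. Summation by parts gives
\[\dot W=w_n\dot L_n+\sum_{k<n}(w_k-w_{k+1})\sum_{l\le k}\dot U_l.\]
The differences $w_k-w_{k+1}$ are non-negative. If one is positive, then $U_k<U_{k+1}$, and the inner sum equals $\dot L_k$. Below $\underline s$ we have $\dot L_k\ge0$ and $\dot L_n>0$, so $\dot W>0$. Above $\bar s$ the signs reverse. This proves (ii).

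\paragraph{Step 5: the thresholds are exact.} Suppose $\underline s<s_n$. The interval $(s_n,\bar s)$ is handled by the mirror image, and $s_n$ itself is the utilitarian peak. Choose $k$ such that $\underline s$ is the largest maximizer of $L_k$. Then $L_k$ is strictly decreasing on $[\underline s,s_n]$, while $L_n$ is strictly increasing there.

View $L_k$ as a function on $\mathbb R^n$, and convolve it with a smooth radial probability density of small support. The result $\tilde L$ is smooth, symmetric and concave, has partial derivatives in $[0,1]$, and is uniformly as close to $L_k$ as we wish.

Given $s\in(\underline s,s_n)$, choose $\tilde L$ with $\tilde L(\underline s)>\tilde L(s)$. For $\tau\in[0,1)$, the function $\tau\tilde L+(1-\tau)L_n$ is concave and admissible. Its peak is unique by (i), and hence continuous in $\tau$. The peak equals $s_n$ at $\tau=0$ and lies below $s$ for $\tau$ near $1$. So it equals $s$ for some $\tau$.

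Finally, take any finite increasing sequence in $(\underline s,s_n)$, and choose $\tilde L$ strictly decreasing along it. The function $W=g_1(\tilde L)+g_2(L_n)$ is admissible whenever $g_1,g_2$ are $C^1$ with derivatives between positive constants. Between consecutive points of the sequence, we can give $g_1(\tilde L)$ any negative increment and $g_2(L_n)$ any positive increment. So $W$ can be made to rise and fall alternately. This proves (iii). \qed

\subsection{Proof of Proposition~\ref{p:max}}
For a function $\phi$ of $s$, write $\Delta\phi:=\phi(\frac12)-\frac12(\phi(0)+\phi(1))$. All agents other than agent $0$ are linear-quadratic, with $F(z)=z^2/2$.

\paragraph{Step 1: the irregular agent.} By Lemma~\ref{l:reg} and continuity, there are weights $g$ and points $(y^0,t^0)$, $(y^1,t^1)$ between which $B_g$ violates midpoint convexity or $J_g$ violates midpoint concavity. Give agent $0$ the preferences $(u,F)$, background $y^0$, ability $y^1$, and weights $g$ on agents $1$ and $2$.

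Agents $1$ and $2$ have no friends. Choose their affine ideal consumption and their endowments so that agent $j$ consumes $(1-s)t_j^0+st_j^1$. Give them $h(y)=My-\eta y^2$, with $M$ large enough for Assumption~\ref{a:1} and $\eta>0$ small. Then $\Delta U_1$ and $\Delta U_2$ are $O(\eta)$, and
\[\Delta x_0>0\qquad\text{or}\qquad\Delta U_0<0.\]

\paragraph{Step 2: turning consumption into welfare.} Fix $0<e<\min_sx_0(s)$, $K>0$ and $\varepsilon\in(0,1)$. Add agents $3$ and $4$, both with $a=b=0$.

Agent $3$ has ideal consumption $e$, has $\beta=1$, and puts weight $\varepsilon/(1-\varepsilon)$ on agent $0$. Then
\[x_3=e+\varepsilon(x_0-e),\qquad U_3=\text{const}-\tfrac\varepsilon2(x_0-e)^2.\]
Agent $4$ has ideal consumption $e/2$, has $\beta=4K/\varepsilon$, and puts weight $\beta$ on agent $3$. Then
\[U_4=\text{const}-\tfrac K\varepsilon\big(x_3-\tfrac e2\big)^2=\text{const}-Ke\,x_0-K\varepsilon(x_0-e)^2.\]
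Utilitarian welfare therefore satisfies
\[\Delta W=\Delta U_0-Ke\,\Delta x_0+O\big((K+1)\varepsilon\big)+O(\eta).\]
Take $K$ large if $\Delta x_0>0$, and small otherwise. Then take $\varepsilon$ and $\eta$ small. This gives $\Delta W<0$.

\paragraph{Step 3: leveling the ends.} If $d:=|W(1)-W(0)|>0$, add an isolated agent with $h(y)=(d+\eta')y-\eta'y^2$. Choose $(b,a)=(0,1)$ or $(1,0)$ so that she offsets the difference. Assumption~\ref{a:1} holds when her $\eta'$ and $\beta$ are small. She adds $\eta'/4$ to $\Delta W$, which stays negative for small $\eta'$. So $W(\frac12)<W(0)=W(1)$.

The final claim of the proposition now follows from Proposition~\ref{p:main}. \qed

\subsection{Proof of Remark~\ref{r:common}}
All equilibrium pairs $(x_i^*,y_i)$ lie in the convex set $T$. So Steps 1--3 of the proof of Proposition~\ref{p:main}, with $\gamma=1$, give sufficiency.

For necessity, it is enough to find one agent in one society with $\Delta U_i<0$. To see this, add many copies of her, with the same endowments and friends, to whom nobody links. This makes $\Delta W<0$. The disjoint union of this society and its mirror image then has $W(\frac12)<W(0)=W(1)$.

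Since $x^a$ is affine, an agent without friends can be given any affine consumption path in $[x^a(0),x^a(1)]$. Suppose $u$ violates midpoint concavity between $(x^0,y^0)$ and $(x^1,y^1)$ in $T$. Take an agent with $(b,a)=(y^0,y^1)$, whose only friend moves from $x^0$ to $x^1$. By Step 1 of Lemma~\ref{l:reg}, she has $\Delta U<0$ when her link weight is large.

Suppose instead that $c$ violates midpoint concavity between two such points, which we may take to be interior to $T$. Give the same agent a large weight $g$ on a friend who moves between the levels $x^k+c(x^k,y^k)/g$, $k=0,1$. The agent consumes $x^0$ at $s=0$, $x^1$ at $s=1$, and strictly more than their average at $s=\frac12$.

Add the mirror image of this pair. Then add an agent $p$ with $y=0$ who puts equal small weights on the agent and on her image. Agent $p$ consumes less than both. Since $F$ is quadratic, $x_p$ is a strictly increasing function of their total consumption. So $x_p(\frac12)>x_p(0)=x_p(1)>x^a(0)$. An agent with $y=0$ whose only friend is $p$ therefore has $\Delta U<0$. \qed

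\subsection{Proof of Proposition~\ref{p:any}}
Choose $\delta\in(0,\frac12)$ with $S_\pm\subset[\delta,1-\delta]$.

\paragraph{Step 1: a limiting economy.} Let $\varphi$ be smooth, with $\varphi=0$ on $(-\infty,0]$ and $\varphi'>0$ on $(0,\infty)$. Define $v_1,v_2\in(0,1)$ and $v_0>0$ as the unique solutions of
\begin{gather*}
\varphi(v_1)=\lambda f(1-v_1),\qquad\varphi(v_2)=\nu f(1-v_2),\\
\varphi(v_0)=\nu f\big((v_1-v_0)^+\big)+\lambda f\big((v_2-v_0)^+\big).
\end{gather*}
We have $v_1\ne v_2$ unless $\rho=\frac12$. Also $v_0<\min\{v_1,v_2\}$. Indeed, if $v_1\le v_2$ then $\varphi(v_1)>\lambda f(v_2-v_1)$, and the other case is symmetric. So the constants
\[e_1:=\frac{\nu f(v_1-v_0)}{\varphi'(v_1)+\lambda f'(1-v_1)},\qquad e_2:=\frac{\lambda f(v_2-v_0)}{\varphi'(v_2)+\nu f'(1-v_2)}\]
are positive.

\paragraph{Step 2: preferences.} Choose smooth $\psi_1,\psi_2:\mathbb R\to[0,1]$ with compact support in $(0,\infty)$, such that $\psi_k=1$ near $v_k$ and
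\[I:=\int(\psi_1+\psi_2)<\min\{e_1,e_2\}.\]
If $\rho\ne\frac12$, make their supports disjoint. Choose smooth $p_1,p_2:[0,1]\to[0,1]$ with
\[p_1=1\text{ on }S_-,\quad p_1=0\text{ on }S_+,\qquad p_2=1\text{ on }1-S_+,\quad p_2=0\text{ on }1-S_-.\]
If $\rho=\frac12$, require also that $p_1=0$ on $1-S_-$ and $p_2=0$ on $S_+$. The extra hypothesis makes this possible. Put $P_k(y):=\int_0^yp_k$.

Let $m_0$ be smooth and non-decreasing, with $m_0=1$ on $[0,1-\delta]$ and $m_0(1)=2$. Let $h_0$ be smooth, concave and constant on $[\delta,1]$, with $h_0(\delta)-h_0(0)>\int_0^1\varphi$. For $\varepsilon\in(0,1)$, define
\begin{align*}
m(y)&:=m_0(y)+\varepsilon^2y,\\
C(v,y)&:=\varepsilon^2v+\varphi(v)-\varepsilon P_1(y)\psi_1(v)-\varepsilon P_2(y)\psi_2(v),\\
h(y)&:=h_0(y)+\varepsilon^2\big((M+2)y-y^2/2\big),
\end{align*}
where $M$ bounds $mm'$ uniformly in $\varepsilon$. On the supports of the $\psi_k$, $\varphi'$ is bounded away from zero. So $C_v>0$ for small $\varepsilon$. Also $h'+m'C(-m,y)=h'-\varepsilon^2mm'>0$. Lemma~\ref{l:temp} therefore gives a $u$ satisfying Assumption~\ref{a:1}.

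\paragraph{Step 3: levels.} Let $\varepsilon\to0$. All estimates below are uniform in $s\in[\delta,1-\delta]$. The equations of Lemma~\ref{l:bench} converge to those of Step 1, whose roots are unique. Hence
\[(x_{HR},x_{HP},x_{LR},x_{LP})\to(2,\ 1+v_1,\ 1+v_2,\ 1+v_0).\]
An $HP$ or $LR$ agent can avoid all comparison costs by consuming $x_{HR}$. Her utility is thus at least $h_0(\delta)-\int_0^1\varphi-o(1)$, which exceeds $h_0(0)\ge U_{LP}$. So the total welfare weights of the classes satisfy $w_{LP}\ge w_{HP},w_{LR}$.

\paragraph{Step 4: slopes.} For $y\in[\delta,1-\delta]$, both $m'$ and $h'$ are $O(\varepsilon^2)$. By \eqref{e:temp}, for the $HP$ and $LR$ classes,
\[0<\mu\le\varepsilon I+O(\varepsilon^2),\qquad u_{xy}=\varepsilon\big(p_1(y)\psi_1(v)+p_2(y)\psi_2(v)\big)+O(\varepsilon^2).\]
Differentiating their first order conditions gives
\[\dot x_{HP}=\frac{u_{xy}(x_{HP},s)}{\varphi'(v_1)+\lambda f'(1-v_1)+o(1)},\qquad-\dot x_{LR}=\frac{u_{xy}(x_{LR},1-s)}{\varphi'(v_2)+\nu f'(1-v_2)+o(1)}.\]
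By \eqref{e:env}, $\dot U_{HR}=0$, $\dot U_{HP}=\mu_{HP}$, $\dot U_{LR}=-\mu_{LR}$ and
\[\dot U_{LP}=-\nu f(x_{HP}-x_{LP})\,\dot x_{HP}-\lambda f(x_{LR}-x_{LP})\,\dot x_{LR}.\]

On $S_+$, our choices give $u_{xy}(x_{HP},s)=O(\varepsilon^2)$ and $u_{xy}(x_{LR},1-s)\ge\varepsilon$. So $\dot U_{LP}\ge\varepsilon(e_2-o(1))>\mu_{LR}$. Therefore
\[\dot W>w_{HP}\mu_{HP}+(w_{LP}-w_{LR})\mu_{LR}>0.\]
On $S_-$, we have $u_{xy}(x_{HP},s)\ge\varepsilon$ and $u_{xy}(x_{LR},1-s)=O(\varepsilon^2)$. So $\dot U_{LP}\le-\varepsilon(e_1-o(1))<-\mu_{HP}$, and $\dot W<0$ in the same way. How small $\varepsilon$ must be does not depend on $W$. \qed

\subsection{Proof of Remark~\ref{r:ex}}
Here $x^a(y)=y$ and $V(y)=y/2+\log y$, and Assumption~\ref{a:1} is immediate. By Lemma~\ref{l:bench}, an $HP$ or $LR$ agent with earning potential $y$ consumes $x(y)=59y/(4+y)$. Her marginal value is $\mu(y)=59^2/(2(4+y)^2)+1/y$. At $s=\frac12$ both classes have $y=28$, and
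\[x'=\tfrac{59}{256},\qquad x''=-\tfrac{59}{4096},\qquad\mu'=-\tfrac{3481}{32768}-\tfrac1{784},\qquad x-x_{LP}=\tfrac{135}4.\]
By symmetry, $W$ and $x_{LP}$ are stationary there. The second derivative of the sum of the four class utilities with respect to $y_{HP}$ is
\[2\mu'-\tfrac12\big((x')^2+(x-x_{LP})x''\big)=2\big(\tfrac{531}{262144}-\tfrac1{784}\big)>0.\tag*{\qed}\]

\subsection{Proof of Proposition~\ref{p:net} and Remark~\ref{r:U}}
The statements near $s=1$ follow from those near $s=0$ by taking mirror images.

\paragraph{Part (i).} Let $\hat x=x^a(1)$, and let $\xi(r)<\hat x$ solve $c(\xi,0)=rf(\hat x-\xi)$. The function $\xi$ is increasing. At $s=0$, let the rich consume $\hat x$ and let each poor agent $i$ consume $\xi(r_i)$. By \eqref{e:exp}, no poor agent has a poor friend who consumes more. So this profile is the equilibrium.

For small $s$, every rich agent still consumes more than every poor agent. The rich therefore play the equilibrium of the game among themselves. Their earning potentials are non-increasing in $s$, so $\dot x_j\le0$ for rich $j$ by Remark~\ref{r:eq}. For poor $j$, $\dot x_j$ is bounded, and $G_{ij}f((x_j-x_i)^+)\to0$ for every $i$ as $s\to0$. So \eqref{e:env} gives, almost everywhere,
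\[\dot W\ge\sum_{i\in HP}w_i\mu_i-\sum_{k\in LR}w_k\mu_k-o(1).\]
At $s=0$, take $i\in HP$ and $k\in LR$. Then
\[\mu_i=u_y(\xi(r_i),0)\ge V'(0)>V'(1)=\mu_k>0.\]
Also $U_i\le V(0)<V(1)=U_k$, so $w_i\ge w_k>0$. The two classes have the same positive size. Hence the lower bound on $\dot W$ has a strictly positive limit.

\paragraph{Part (ii).} Let $i$ be poor and $j\in HP$, with $G_{ij}>0$ and $r_i<r_j$. We use Lemma~\ref{l:temp} with $m(y)=1+y$ and $C(v,y)=\Lambda v-P(y)\psi(v)$. Here $h$ is any smooth strictly concave function with $h'>2\Lambda$.

First take $P=0$. At $s=0$ the rich consume $2$. As $\Lambda\to\infty$, the first order condition of a poor agent $k$ gives $x_k\to1$ and $\Lambda(x_k-1)\to r_kf(1)$. Fix $\Lambda$ so large that $1\le x_i<x_j$ at $s=0$. Fix $h$, and put $\kappa:=G_{ij}f(x_j-x_i)>0$.

Now let $\psi:\mathbb R\to[0,1]$ be smooth with compact support in $(0,\infty)$, with $\psi(x_j-1)=1$ and $\int\psi\le\eta$. Let $P$ be smooth, non-decreasing and constant on $[\frac12,1]$, with $P(0)=0$ and $P'(0)=N$. Take $P(1)$ small enough that $C_v>0$. The equilibrium at $s=0$ is unchanged.

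We claim that $\dot x_l\ge-1$ for all $l$ on $(0,\frac12)$. For $s<s+\tau<\frac12$, consider the profile $x^*(s)-\tau\mathbf 1$ at mobility $s+\tau$. Relative to the equilibrium at $s$, the gaps are the same, each $v_l=x_l-1-y_l$ is weakly lower, and each $P(y_l)$ is weakly higher. So all marginal payoffs are non-negative, and Lemma~\ref{l:comp} proves the claim.

Differentiating $j$'s first order condition and using the claim gives, almost everywhere,
\[(-u_{xx}+\Gamma)\,\dot x_j\ge u_{xy}-\Gamma,\qquad\Gamma:=\sum_{l:\,x_l>x_j}G_{jl}f'(x_l-x_j).\]
All consumption lies in $[1,2]$, so $0\le\Gamma\le\bar\Gamma$ for a constant $\bar\Gamma$ independent of $N$ and $\eta$. As $s\to0$, \eqref{e:temp} gives $-u_{xx}\to\Lambda$ and $u_{xy}\to\Lambda+N$ for agent $j$. It also gives $\lim\mu_k\le h'(0)+\Lambda+N\eta$ for every $k\in HP$. Summing \eqref{e:env} over agents, for $N>\bar\Gamma$,
\[\limsup_{s\to0}\dot W\le K+nN\eta-\frac{\kappa N}{\Lambda+\bar\Gamma},\]
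where $K$ is independent of $N$ and $\eta$. This is negative if we take $\eta$ small and then $N$ large.

\paragraph{Remark~\ref{r:U}.} Welfare is single-peaked by Proposition~\ref{p:main}(i). By part (i) and its mirror image, the peak is at neither end. \qed

\subsection{Proof of Proposition~\ref{p:lq}}
Replace $x$ by $(x-\alpha_0)/\alpha_1$, and rescale utility and $\theta$. We may then take $u=h(y)-\frac12(x-y)^2$ and $F(z)=z^2/2$. Since $u_y(0,1)>0$ and $h$ is concave, $h'>1$ on $[0,1]$. Lemma~\ref{l:bench} gives
\begin{gather*}
x_{HP}=\frac{s+\lambda}{1+\lambda},\qquad x_{LR}=\frac{1-s+\nu}{1+\nu},\qquad x_{LP}=\frac{\nu x_{HP}+\lambda x_{LR}}{1+\theta},\\
U_{HP}=h(s)-\frac{\lambda(1-s)^2}{2(1+\lambda)},\qquad U_{LR}=h(1-s)-\frac{\nu s^2}{2(1+\nu)}.
\end{gather*}
By \eqref{e:env}, $\dot U_{LP}$ is affine in $s$. At $s=0$ we have $x_{LP}=x_{HP}$, and at $s=1$ we have $x_{LP}=x_{LR}$. Evaluating $\dot U_{LP}$ at these two points yields
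\begin{equation}\label{e:lp}
\dot U_{LP}=\frac{\lambda(1-s)-\nu s}{(1+\lambda)(1+\nu)}=\frac{\theta(\rho-s)}{(1+\lambda)(1+\nu)}.
\end{equation}

\paragraph{Part (i).} Let $s<\min\{\rho,\frac12\}$. Then
\[\frac{\lambda(1-s)}{1+\lambda}>\frac{\nu s}{1+\nu}.\]
If $\lambda\ge\nu$, this follows from $1-s>s$. If $\lambda<\nu$, it follows from $\lambda(1-s)>\nu s$. As $h$ is increasing and concave, we obtain $\dot U_{HP}>-\dot U_{LR}>0$ and $U_{HP}<U_{LR}$. The latter gives $w_{HP}\ge w_{LR}$. Also $\dot U_{LP}>0$ by \eqref{e:lp}. So $\dot W>0$. The other half is the mirror image.

\paragraph{Part (ii).} At $s=0$ we have $U_{LP}=U_{HP}$, and $\dot U_{LP}<1<\dot U_{HP}$ throughout. So $U_{LP}\le U_{HP}$. The mirror image gives $U_{LP}\le U_{LR}$, and $U_{LP}\le h(0)<U_{HR}$. By \eqref{e:lp}, $U_{LP}$ peaks at $s=\rho$.

\paragraph{Part (iii).} The derivative of utilitarian welfare is $n/4$ times
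\[h'(s)-h'(1-s)+\frac\lambda{1+\lambda}\cdot\frac{2+\nu}{1+\nu}\,(1-s)-\frac\nu{1+\nu}\cdot\frac{2+\lambda}{1+\lambda}\,s.\]
This is strictly decreasing in $s$. It is strictly increasing in $\rho$, because raising $\rho$ raises $\lambda$ and lowers $\nu$. Its root is interior by part (i), and so is strictly increasing in $\rho$. \qed

\end{document}
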